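# Single-atom identification of optical lattices by modulated-pulse matter-wave diffraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dual honeycomb and hexagonal optical lattices were recently shown to violate Babinet's principle under a strong Kapitza–Dirac pulse. Here, we prove that the violation can be made complete, that it needs no strong light, and that it follows from a general law. Take any finite set of optical lattices in up to three dimensions, periodic or quasiperiodic, no two of which differ only by a displacement. One intensity-modulated pulse of arbitrarily small depth then diffracts a noninteracting condensate at rest into patterns with arbitrarily small overlap, so that a single detected atom identifies the lattice. A lattice and its dual obey Babinet's principle for all pulses exactly when no odd number of their wave vectors sums to zero. For the honeycomb and hexagonal pair we give an explicit pulse with a rigorous error bound, whose area is within a factor $2\sqrt3$ of the smallest possible.

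---

Interfering laser beams provide ultracold atoms with many potentials [1,2], from honeycomb and Kagome lattices to quasicrystals [3]. These potentials vary on the scale of the optical wavelength. They are therefore often characterized by pulsing the light on a Bose–Einstein condensate (BEC) and recording the Kapitza–Dirac diffraction pattern [4]. Such patterns reveal small inversion asymmetries [5]. They also measure the geometry phase of a three-beam lattice, which acts as a flux in momentum space [6].

A potential and its negative are hard to tell apart, because their Fourier components have equal moduli. The honeycomb and hexagonal lattices form such a dual pair, and Babinet's principle suggests that they diffract alike. Liu *et al.* [7] observed that a short, strong pulse gives a star-shaped pattern for the first and a hexagonal pattern for the second. These patterns overlap, so the distinction rests on the statistics of many atoms. Shaped pulses can prepare momentum states in a known lattice [8,9]. General results on perfect discrimination and simultaneous control either allow arbitrary auxiliary operations [10] or require Lie-rank or nonresonance conditions that must be checked for each system [11–13]. To our knowledge, it has not been determined which lattices can be distinguished completely by modulating their intensity alone.

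In this Letter, we answer this question for all lattices made of finitely many plane waves. We find only two possibilities: two lattices either diffract identically under every pulse, or can be made to diffract into disjoint sets of peaks. A single pulse separates any finite number of lattices at once. No symmetry, periodicity or nondegeneracy is assumed, and the condensate starts at rest. We then construct an explicit pulse for the dual pair of Ref. [7].

We set $\hbar=2M=1$, where $M$ is the atomic mass, and drop constant energy offsets. An optical lattice in $d\le3$ dimensions is a potential

$$
V(\mathbf r)=\sum_{\mathbf b\in S_V}V_{\mathbf b}\,e^{i\mathbf b\cdot\mathbf r},\qquad V_{-\mathbf b}=V_{\mathbf b}^*\neq0, \tag{1}
$$

where $S_V=-S_V$ is a finite, nonempty set of nonzero wave vectors. The diffraction orders $\mathbf G$ form the set $\Lambda_V$ of integer combinations of these vectors. A pulse is a piecewise continuous intensity $u(t)\ge0$ of finite duration $T$. Noninteracting atoms evolve according to

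$$
i\partial_t|\Psi\rangle=[K+u(t)V]|\Psi\rangle,\qquad K|\mathbf G\rangle=|\mathbf G|^2|\mathbf G\rangle,\qquad|\Psi(0)\rangle=|\mathbf 0\rangle. \tag{2}
$$

Time-of-flight imaging gives the populations $P_V(\mathbf G)=|\langle\mathbf G|\Psi(T)\rangle|^2$. We compare two patterns through $D=\frac12\sum_{\mathbf G}|P_V(\mathbf G)-P_W(\mathbf G)|$. One atom decides between two equally likely lattices with success probability $(1+D)/2$.

We call $V$ and $W$ *equivalent* if $S_W=S_V$ and $W_{\mathbf b}=\chi(\mathbf b)V_{\mathbf b}$, where $\chi$ is a phase factor obeying $\chi(\mathbf G+\mathbf G')=\chi(\mathbf G)\chi(\mathbf G')$. For a periodic lattice this is a translation. For a quasicrystal it also includes phason displacements. The map $|\mathbf G\rangle\mapsto\chi(\mathbf G)|\mathbf G\rangle$ carries one evolution into the other, so equivalent lattices have $D=0$ for every pulse.

Atomic motion during the pulse is essential for distinguishing the pair of Ref. [7]. If $K$ is neglected, then $\Psi=\exp(-iV\int u\,dt)$, and reversing the sign of $V$ conjugates $\Psi$. This gives the Friedel relation $P_{-V}(\mathbf G)=P_V(-\mathbf G)$. The honeycomb potential is inversion symmetric, so phase wrapping alone leaves $D=0$ at any pulse area. The contrast observed in Ref. [7] therefore requires the kinetic term, which the simulations there include.

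Our main result is that the kinetic term removes every ambiguity other than equivalence.

*Let $V^{(1)},\dots,V^{(n)}$ be pairwise inequivalent optical lattices in $d\le3$ dimensions. For any $\eta>0$ and $u_{\max}>0$ there are a pulse with $0\le u\le u_{\max}$ and pairwise disjoint finite sets of momenta $A_1,\dots,A_n$ such that*

$$
\sum_{\mathbf G\in A_i}P_{V^{(i)}}(\mathbf G)\ge1-\eta,\qquad i=1,\dots,n. \tag{3}
$$

The proof is in Secs. I–IV of the Supplementary Material. In particular, for any two lattices and any limit on the depth,

$$
\sup_{u}D=\begin{cases}0,&\text{if they are equivalent},\\ 1,&\text{otherwise}.\end{cases} \tag{4}
$$

Equivalence can be tested with closed loops. A loop is a sequence $\ell=(\mathbf b_1,\dots,\mathbf b_k)$ in $S_V$ with zero sum, and its product is $V(\ell)=V_{\mathbf b_1}\cdots V_{\mathbf b_k}$. The phases of these products are the geometry phases of Ref. [6]. Lattices with the same wave vectors are equivalent exactly when all their loop products agree (Sec. III). Reversing the sign of $V$ multiplies $V(\ell)$ by $(-1)^k$, so Eq. (4) gives the exact range of Babinet's principle.

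*The lattices $V$ and $-V$ diffract identically under every pulse if and only if $S_V$ contains no loop of odd length. Otherwise $\sup_u D=1$.*

The principle is thus exact for the simple square and cubic lattices, and for the eightfold quasicrystal made of four independent standing waves. It fails completely for honeycomb and Kagome lattices, and for the quasicrystal with five wave vectors summing to zero.

The mechanism behind Eq. (3) is interference around these loops. A weak modulation drives only the transitions whose kinetic-energy change matches its frequency, as in momentum-space lattices [14]. From a generic momentum, every transition has its own frequency, so a sequence of tones can lead an atom around a chosen loop. Interference with the path that omits the loop cancels the transfer for a chosen value of the loop product. Loop interference also underlies the cyclic transfer proposed for separating enantiomers [15]. The difficulty here is that transitions near rest are degenerate and infinitely many levels are coupled. We show that generic momenta can nevertheless be reached, and that the resulting transition can be closed into an exact two-level system.

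For the dual pair of Ref. [7], one modulation frequency suffices. Three beams at $120^\circ$ give wave vectors with $\mathbf b_1+\mathbf b_2+\mathbf b_3=0$. We set $|\mathbf b_j|=1$, so that the energy unit is $3E_r$, with $E_r$ the photon recoil energy. The potentials are

$$
V_\pm(\mathbf r)=\pm2\sum_{j=1}^3\cos(\mathbf b_j\cdot\mathbf r), \tag{5}
$$

where $V_+$ is the honeycomb lattice and $V_-$ the hexagonal lattice. The intensity couples $|\mathbf 0\rangle$ to the symmetric superposition of the six first orders. At mean intensity $\epsilon$, the triangular loops shift the energy of this state from $1$ to $1\pm2\epsilon$ to first order. The resonance of amplitude-modulation spectroscopy [16] therefore depends on the sign of the potential. We choose

$$
u(t)=\epsilon\Big[1+\frac{2\sqrt2}{3}\cos\big((1+2\epsilon)t\big)\Big],\qquad T=\frac{\sqrt3\,\pi}{4\epsilon}. \tag{6}
$$

This is a resonant $\pi$ pulse for the honeycomb lattice and a detuned $2\pi$ pulse for the hexagonal lattice, a combination familiar from selective excitation in magnetic resonance. For the full dynamics (2) and $0<\epsilon\le10^{-2}$, we prove in Sec. V that

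$$
\sum_{|\mathbf G|=1}P_{V_+}(\mathbf G)\ge1-(125\,\epsilon)^2,\qquad P_{V_-}(\mathbf 0)\ge1-(125\,\epsilon)^2. \tag{7}
$$

As the light becomes weaker, the honeycomb lattice diffracts every atom while its dual becomes transparent.

This pulse is close to optimal in its area $\mathcal A=\int u\,dt$. The speed-limit argument for Hamiltonian discrimination [17] shows that every pulse, however strong or shaped, satisfies

$$
D\le\sin4\mathcal A\qquad\text{for }\mathcal A\le\pi/8. \tag{8}
$$

Complete distinction therefore needs $\mathcal A\ge\pi/8$. The area of pulse (6) tends to $\sqrt3\pi/4$, which is larger by a factor $2\sqrt3$.

The price of weak light is time. For $^{87}$Rb near 790 nm, $T\approx20\,\mu\text{s}/\epsilon$. At $\epsilon=10^{-3}$ the mean peak-to-valley depth is $0.027E_r$, the pulse lasts 20 ms, and Eq. (7) bounds the error by 1.6%. The constant in Eq. (7) has not been optimized. Interactions and the momentum width of the condensate lie outside model (2) and would need to be controlled over this time. The general result (3) assumes that the candidate potentials are known, including their depths, and it gives no bound on the pulse duration.

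In conclusion, we have shown that intensity modulation distinguishes optical lattices either not at all or completely. The partial contrast between one dual pair under strong pulses [7] extends to single-atom identification among any finite set of inequivalent lattices, with arbitrarily weak light. Babinet's principle holds for all pulses precisely when the wave vectors contain no odd loop.

# Supplementary Material

## I. Diffraction dynamics under weak modulated pulses

From here on, vectors are written without boldface. Consider a finite list of lattices $U$ driven by the same pulse. Operators act block by block on $\bigoplus_U\ell^2(\Lambda_U)$, with basis $|G\rangle_U$, and we write $|0\rangle=\bigoplus_U|0\rangle_U$.

The *link* from $G$ to $G+b$ has frequency $\omega_b(G)=2G\cdot b+|b|^2$. The part of the potential with frequency $\omega$ is

$$
X_\omega|G\rangle_U=\sum_{b\in S_U:\ \omega_b(G)=\omega}U_b\,|G+b\rangle_U. \tag{S1}
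$$

It is bounded, and $X_\omega^\dagger=X_{-\omega}$. Let $\mathfrak g$ be the complex span of the $X_\omega$ and their nested commutators. An element *has frequency* $\nu$ if it is a combination of nested commutators whose frequencies sum to $\nu$. It then raises the kinetic energy by exactly $\nu$.

Let $\Omega$ be the finite set of values $|b|^2$ occurring in the list. For $\omega\notin\Omega$ we have $X_\omega|0\rangle=0$, and hence

$$
X_\omega Y|0\rangle=[X_\omega,Y]|0\rangle\qquad(Y\in\mathfrak g). \tag{S2}
$$

The first lemma uses resonant averaging, a standard tool of quantum control [12].

**Lemma 1.** *Every finite product of operators $e^{-i(Y+Y^\dagger)}$ with $Y\in\mathfrak g$ is a strong limit of interaction-picture propagators of pulses with $0\le u\le u_{\max}$.*

*Proof.* Apply $u=\epsilon[1+\mathrm{Re}(ze^{-i\omega t})]$, with $|z|\le1$ and $\omega>0$, from $t_0$ to $t_0+s/\epsilon$. The interaction-picture Hamiltonian is $\epsilon A(t)$, where $A(t)$ is uniformly bounded. On each basis vector, $A(t)$ differs from

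$$
\bar A=X_0+\tfrac12(zX_\omega+z^*X_{-\omega})
$$

by finitely many oscillating exponentials. Its average over a long interval thus tends strongly to $\bar A$, uniformly in $t_0$.

Cut the pulse into $q$ equal pieces. Each has propagator $1-i\epsilon\int A\,dt+O(q^{-2})$ in norm. Letting $\epsilon\to0$ and then $q\to\infty$ shows that the full propagator tends strongly to $e^{-is\bar A}$. By concatenation, pulses approximate every unitary in the strong closure $\mathcal G$ of the products of such exponentials with $s\ge0$.

To remove the term $X_0$, we show that it has a basis of eigenvectors. A cluster of momenta joined by zero-frequency links lies on one sphere. A momentum with two such links also lies on two distinct planes $2G\cdot b=-|b|^2$. For $d\le3$, two such planes meet the sphere in at most two common points. Each cluster therefore has finitely many points with more than one link, and so is finite.

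It follows that $e^{-isX_0}$ returns arbitrarily close to the identity, on any finite set of vectors, at arbitrarily large $s$. Hence $e^{-isX_0}\in\mathcal G$ for both signs of $s$. The Trotter formula then gives $e^{-is(zX_\omega+z^*X_{-\omega})}\in\mathcal G$ for all real $s$.

By the Trotter and commutator formulas, the bounded Hermitian $B$ with $e^{-isB}\in\mathcal G$ for all real $s$ form a real Lie algebra under $i[\,\cdot\,,\cdot\,]$. Its complexification contains every $X_\omega$, and hence $\mathfrak g$. It therefore contains every $Y+Y^\dagger$. ∎

Passing to the interaction picture does not change momentum populations.

## II. Momenta accessible from rest

Let $\mathcal E_V$ be the real span of $S_V$. We call $V$ *nonseparable* if $S_V$ cannot be split into two nonempty, mutually orthogonal subsets. A statement holds for *generic* $G$ if it holds outside the zero set of some nonzero polynomial on $\mathcal E_V$. We call $G$ *visible* if $\langle G|Y|0\rangle_V\ne0$ for some $Y\in\mathfrak g$. In this section the list consists of $V$ alone.

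**Lemma 2.** *If $V$ is nonseparable, no nonzero polynomial on $\mathcal E_V$ vanishes at all visible momenta.*

*Proof.* Let $G$ be visible, $c\in S_V$, and $\omega=\omega_c(G)\notin\Omega$. By Eq. (S2),

$$
\langle G+c|[X_\omega,Y]|0\rangle=V_c\langle G|Y|0\rangle+\sum_{\substack{b'\ne c\\|G+c-b'|=|G|}}V_{b'}\langle G+c-b'|Y|0\rangle. \tag{S3}
$$

So either $G+c$ or one of the momenta $G+c-b'$ in the sum is visible.

Take a longest vector $b\in S_V$. It is visible, through $Y=X_{|b|^2}$. For $G=nb$ and $c=b$, with $n\ge1$, the frequency exceeds every element of $\Omega$. The sum in Eq. (S3) is then empty by the triangle inequality. Thus all the $nb$ are visible.

Let $Z$ be the smallest real algebraic set containing the visible momenta. It has finitely many irreducible components, and the visible momenta are Zariski dense in each. Choose a component $L$ of maximal dimension. This dimension is positive, since $Z$ is infinite. Let $\mathcal E_L\neq\{0\}$ be the span of the differences of points of $L$.

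Fix $b\in S_V$ not orthogonal to $\mathcal E_L$. Among the vectors of $S_V$ with the same projection on $\mathcal E_L$ as $b$, choose $c$ with the longest perpendicular part $c_\perp$.

Let $L'$ be any component that is a translate of $L$. Outside a proper algebraic subset of $L'$, we have $\omega_c(G)\notin\Omega$, and only vectors $b'$ with $c-b'\perp\mathcal E_L$ occur in Eq. (S3). By irreducibility, $L'+\delta\subset Z$ for one fixed $\delta$, equal either to $c$ or to one of these $c-b'$. Since its dimension is maximal, $L'+\delta$ is again a component.

We repeat this step. There are finitely many components, so some translate recurs. A nonempty sum of the shifts $\delta$ therefore leaves $L$ invariant, and must lie in $\mathcal E_L$.

If $c_\perp\ne0$, the choice of $c$ gives $\delta\cdot c_\perp>0$ for every possible shift, which is a contradiction. Hence $c_\perp=0$, so $b=c\in\mathcal E_L$, and every shift equals $b$. The algebraic set $L$ is then invariant under a nonzero multiple of $b$, and so under the whole line $\mathbb Rb$.

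Each vector of $S_V$ is thus either orthogonal to $\mathcal E_L$, or lies in $\mathcal E_L$ and generates translations preserving $L$. Not all are orthogonal, because $\mathcal E_L\subset\mathcal E_V$. By nonseparability all are of the second kind, and $L=\mathcal E_V$. ∎

## III. Selective transfer by loop interference

We first verify the loop criterion. Equivalent lattices clearly have equal loop products. Conversely, suppose that $S_W=S_V$ and all loop products agree. The loop $(b,-b)$ gives $|W_b|=|V_b|$. Then $\chi(b_1+\dots+b_k)=\prod_iW_{b_i}/V_{b_i}$ is a multiplicative phase factor. It is well defined because two representations of one momentum differ by a loop.

We order lattices by *size*, comparing first $\dim\mathcal E_U$ and then the number of wave vectors. A *match* from $V$ to $U$ is a linear isometry $R:\mathcal E_V\to\mathcal E_U$ with $RS_V=S_U$. There are finitely many matches. A match is *exact* if the coefficients $U_{Rb}$ define a lattice equivalent to $V$. If an exact match exists, $U$ is *congruent* to $V$. The points $RG$, with $R$ exact, form the *star* of $G$ in $U$.

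**Lemma 3.** *Let the list consist of a nonseparable lattice $V$ and lattices no larger than $V$. For every generic visible $G$ there is $Y\in\mathfrak g$ with the following properties.*

*(a) If $U$ is not congruent to $V$, then $(Y+Y^\dagger)|0\rangle_U=0$.*

*(b) If $U$ is congruent to $V$, then $Y+Y^\dagger$ exchanges $|0\rangle_U$ with a unit vector supported on the star of $G$ in $U$.*

*Proof.* For $b\in S_V$, abbreviate $\omega_b=\omega_b(G)$ and define

$$
h_b=[X_{-\omega_b},X_{\omega_b}],\qquad F=\prod_{b\in S_V}h_b, \tag{S4}
$$

with the factors in a fixed order. For generic $G$, the frequencies $\pm\omega_b$ avoid $\Omega$, so $h_b|0\rangle=0$.

*Step 1: action on the images of $G$.* Let $R$ be a match to $U$. For generic $G$, the point $RG$ has exactly one link of frequency $\omega_b$ and none of frequency $-\omega_b$. The point $R(G+b)$ has exactly one link of frequency $-\omega_b$, which leads back. Therefore

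$$
h_b|RG\rangle_U=|U_{Rb}|^2\,|RG\rangle_U. \tag{S5}
$$

*Step 2: action on other momenta.* We claim that for generic $G$:

(i) if $|G'|^2=|G|^2$ and $F|G'\rangle_U\ne0$, then $G'=RG$ for a match $R$;

(ii) if $|G'|^2=2|G|^2$ and $U$ has a match, then $F|G'\rangle_U=0$.

Suppose that $F|G'\rangle_U\ne0$. For each $b$, some momentum within $2|S_V|$ links of $G'$ must have a link of frequency $\pm\omega_b$. Writing this out gives

$$
G'\cdot\sigma(b)=G\cdot b+\gamma_b\qquad(b\in S_V). \tag{S6}
$$

Here the map $\sigma:S_V\to S_U$ and the constants $\gamma_b$ come from a finite collection independent of $G$.

For each member of this collection, the $G$ for which Eq. (S6) has a solution $G'\in\mathcal E_U$ form an affine subspace, possibly empty. We exclude this subspace if it is proper. Otherwise there is an affine solution $G'=CG+a$, and $C^{\mathsf T}\sigma(b)=b$ for all $b\in S_V$.

In that case $C^{\mathsf T}$ maps onto $\mathcal E_V$, and $\sigma$ is injective. Since $U$ is no larger than $V$, the dimensions agree and $\sigma$ is bijective. The solution is therefore unique.

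For $\kappa=1,2$, we exclude the solutions $G$ of $|CG+a|^2=\kappa|G|^2$, unless this equation holds identically. If it does, then $a=0$ and $C=\sqrt\kappa R$ with $R$ an isometry, so

$$
S_U=RS_V/\sqrt\kappa .
$$

For $\kappa=1$ this proves (i). For $\kappa=2$, the longest vector of $S_U$ is shorter than that of $S_V$. Then $U$ has no match, which proves (ii).

*Step 3: removal of inexact matches.* For each inexact match $(U,R)$, fix a loop $\ell=(b_1,\dots,b_k)$ with $U(R\ell)\ne V(\ell)$. Put

$$
\nu_i=\omega_{b_i}(G+b_1+\dots+b_{i-1}),\qquad L_\ell=X_{\nu_k}\cdots X_{\nu_1}.
$$

For generic $G$, the $\nu_i$ avoid $\Omega$, and each selects a single link along every image of the loop. For every match $(U',R')$ we thus have

$$
L_\ell|R'G\rangle_{U'}=U'(R'\ell)\,|R'G\rangle_{U'}. \tag{S7}
$$

Since $G$ is visible, some $Y_0\in\mathfrak g$ of frequency $|G|^2$ has $\langle G|Y_0|0\rangle_V\ne0$. Define

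$$
|\xi\rangle=\prod_{(U,R)\ \text{inexact}}\big[L_\ell-U(R\ell)\big]\;F\,Y_0|0\rangle, \tag{S8}
$$

where each factor uses its own loop. Repeated use of Eq. (S2) shows that $|\xi\rangle=Y_1|0\rangle$ for some $Y_1\in\mathfrak g$ of frequency $|G|^2$.

By (i), Eq. (S5) and Eq. (S7), the vector $|\xi\rangle$ is supported on the stars of $G$ in the congruent lattices. Its component along $|G\rangle_V$ is nonzero. Exact matches have $|U_{Rb}|=|V_b|$, so $h_b|\xi\rangle=\mu_b|\xi\rangle$ with $\mu_b=|V_b|^2$.

*Step 4: closing the transition.* For any $Y'\in\mathfrak g$, the element $Y''=[h_b,Y']+\mu_bY'$ satisfies

$$
Y''|0\rangle=(h_b+\mu_b)Y'|0\rangle,\qquad Y''|\xi\rangle=h_bY'|\xi\rangle.
$$

Apply this operation to $Y_1$ once for each $b$, in the order in which the factors of $F$ act. The result $Y$ has frequency $|G|^2$ and obeys

$$
Y|0\rangle=\Big(\prod_b2\mu_b\Big)|\xi\rangle,\qquad Y|\xi\rangle=FY_1|\xi\rangle=0. \tag{S9}
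$$

The last equality follows from (ii), because $Y_1|\xi\rangle$ has kinetic energy $2|G|^2$.

Also $Y^\dagger|0\rangle=0$, since there are no negative kinetic energies. In each block, $Y^\dagger|\xi\rangle$ has zero kinetic energy and so is a multiple of $|0\rangle_U$. This proves (a), and shows that $Y+Y^\dagger$ acts as a two-level coupling in each congruent lattice.

For an exact match with $U_{Rb}=\chi(b)V_b$, the unitary map $|G'\rangle_V\mapsto\chi(G')|RG'\rangle_U$ intertwines all the $X_\omega$. The coupling strength is therefore the same nonzero number in all congruent lattices. Rescaling $Y$ proves (b). ∎

## IV. Separation of a finite set of lattices

We now prove Eq. (3). Each $V^{(i)}$ is a sum of at most three nonseparable *factors* on mutually orthogonal subspaces. Under any pulse the factors evolve independently, and the measured momentum is the sum of their momenta.

List all factors of all the lattices and group them into congruence classes $\alpha$. Order the classes from largest to smallest, breaking ties arbitrarily, and choose a representative of each. Fix an integer $N$.

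We treat the classes in this order, with $N$ steps for each. Step $(\alpha,k)$ uses a generic visible momentum $G_{\alpha k}$ of the representative. Let $Y_{\alpha k}$ be the element given by Lemma 3 for the list of factors no larger than the representative. The same combination of commutators defines $Y_{\alpha k}$ on the remaining factors. The step applies

$$
e^{-i\theta_k(Y_{\alpha k}+Y_{\alpha k}^\dagger)},\qquad \sin^2\theta_k=\frac1{N-k+1}. \tag{S10}
$$

We choose the momenta $G_{\alpha k}$ in the *reverse* order of their use. At each choice, Lemma 2 allows us to impose three further conditions, each of which excludes only a proper algebraic subset.

1. The length of $G_{\alpha k}$ differs from those already chosen.

2. No link from a star of $G_{\alpha k}$ has a frequency $\pm\omega$ such that $X_\omega$ occurs in a later step. The later steps are already fixed and involve finitely many frequencies, while $\omega_b(G)$ is a nonconstant function of $G$.

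3. Two sums of the form $\sum_jR_jG_{\alpha_jk_j}$, with at most three terms and exact matches $R_j$, are equal only if they agree as linear functions of the $G_{\alpha k}$. Each of the finitely many unwanted equalities is excluded at the last choice on which it depends.

By condition 2, amplitude placed on a star is untouched by all later steps. By Lemma 3(a), factors in later classes stay at rest until their turn. By Lemma 3(b), each step (S10) moves probability $1/N$ from rest to the star of $G_{\alpha k}$ in every factor of class $\alpha$. After $N$ steps that class has no amplitude left at rest.

The final momentum in lattice $V^{(i)}$ is therefore

$$
p=\sum_jR_jG_{\alpha_jk_j}, \tag{S11}
$$

where $j$ runs over its factors and $R_j$ is an exact match to factor $j$. The $k_j$ are independent and uniform on $\{1,\dots,N\}$. Let $A_i$ be the set of sums (S11) whose labels $(\alpha_j,k_j)$ are pairwise distinct. This set has probability at least $1-3/N$.

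Suppose that $A_i$ and $A_{i'}$ share a point. By condition 3, the two sums have the same labels and the same maps $R_j$. Corresponding factors are then exact images of one representative under one isometry, so they are equivalent. Hence $V^{(i)}$ and $V^{(i')}$ are equivalent, and $i=i'$.

Take $N>6/\eta$. By Lemma 1, a single pulse with $0\le u\le u_{\max}$ approximates the whole sequence (S10), with probability error below $\eta/2$ in every lattice. This proves Eq. (3). ∎

## V. Honeycomb and hexagonal lattices

Let $|s_0\rangle=|0\rangle$. For $n=1,3,4$, let $|s_n\rangle$ be the normalized equal superposition of the six momenta with $|G|^2=n$. Counting links gives

$$
V_+|s_0\rangle=\sqrt6\,|s_1\rangle,\qquad V_+|s_1\rangle=\sqrt6\,|s_0\rangle+2|s_1\rangle+2|s_3\rangle+|s_4\rangle. \tag{S12}
$$

Put $m=2\sqrt2/3$ and $\omega=1+2\epsilon$. The state $\phi=e^{i\omega Kt}\Psi$ evolves under

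$$
H(t)=-2\epsilon K\pm u(t)\,e^{i\omega Kt}V_+e^{-i\omega Kt}.
$$

On the span of $|s_0\rangle$ and $|s_1\rangle$, write $H(t)=\bar H+B(t)$, where

$$
\bar H=\epsilon\Big[(-2\pm2)|s_1\rangle\langle s_1|\pm\frac2{\sqrt3}\big(|s_0\rangle\langle s_1|+|s_1\rangle\langle s_0|\big)\Big]. \tag{S13}
$$

The remainder $B(t)$ has zero mean. Its nonzero matrix elements, divided by $\pm\epsilon$, are

$$
\begin{aligned}
B_{10}=B_{01}^*&=\sqrt6\big(e^{i\omega t}+\tfrac m2e^{2i\omega t}\big),& B_{11}&=2m\cos\omega t,\\
B_{31}&=2e^{2i\omega t}(1+m\cos\omega t),& B_{41}&=e^{3i\omega t}(1+m\cos\omega t).
\end{aligned}
$$

Let $\phi_0(t)=e^{-i\bar Ht}|s_0\rangle$. For the upper sign, $2\epsilon T/\sqrt3=\pi/2$, so $\phi_0(T)\propto|s_1\rangle$. For the lower sign, the eigenvalues of $\bar H$ are $\epsilon(-2\pm4/\sqrt3)$. Their difference times $T$ is $2\pi$, so $\phi_0(T)\propto|s_0\rangle$.

To bound the error, let $Q(t)$ be the zero-mean primitive of $B(t)$. In units of $\epsilon/\omega$,

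$$
\begin{aligned}
|Q_{10}|=|Q_{01}|&\le\sqrt6\,(1+m/4)<3.03,& |Q_{11}|&\le2m<1.89,\\
|Q_{31}|&\le1+4m/3<2.26,& |Q_{41}|&\le1/3+3m/8<0.69.
\end{aligned}
$$

The $4\times2$ matrix of these bounds has squared norm below $21.1$. Hence $\|Q\|\le4.6\,\epsilon$.

The corrected vector $\tilde\phi=(1-iQ)\phi_0$ satisfies the exact identity

$$
i\partial_t\tilde\phi-H\tilde\phi=i(HQ-Q\bar H)\phi_0. \tag{S14}
$$

We have $K\le4$ on the range of $Q$, $\|V_+\|=6$, and $\|\bar H\|\le(2+4/\sqrt3)\epsilon$. Also $\int_0^Tu\,dt\le\epsilon T+\epsilon$. Duhamel's formula, including the correction $Q$ at both end points, gives

$$
\|\phi(T)-\phi_0(T)\|\le4.6\,\epsilon\Big[2+\Big(16+\frac4{\sqrt3}\Big)\epsilon T+6\epsilon\Big]\le125\,\epsilon \tag{S15}
$$

for $\epsilon\le10^{-2}$. The population orthogonal to $\phi_0(T)$ is at most the square of this bound, which proves Eq. (7).

Finally, we prove Eq. (8). Translate $V_-$ so that its $b_2$ and $b_3$ components change sign. This leaves its diffraction pattern unchanged, and the difference from $V_+$ becomes $4\cos(b_1\cdot r)$, which has norm 4.

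Let $\Psi_+$ and $\Psi_-$ be the states evolving in $V_+$ and in the translated lattice, and put $\cos\vartheta=|\langle\Psi_+|\Psi_-\rangle|$. Only the part of $\Psi_-$ orthogonal to $\Psi_+$ contributes to the derivative of this modulus. Therefore

$$
\Big|\frac{d}{dt}\cos\vartheta\Big|\le4u\sin\vartheta,
$$

which gives $\vartheta(T)\le4\mathcal A$. The distance between the outcome distributions of any measurement is at most the trace distance $\sin\vartheta$. Hence $D\le\sin4\mathcal A$ for $\mathcal A\le\pi/8$. ∎
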